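\documentclass[pre,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The $1/z$ Correction to the Ground State Energy of Spin Glasses
on Bethe Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state energy per spin of the $\pm J$ spin glass on Bethe
lattices of connectivity $z$ is proved to obey
$e_z=E_{SK}\sqrt z+[f_1+o(1)]/\sqrt z$, where $E_{SK}$ is the ground
state energy of the Sherrington-Kirkpatrick model. The constant $f_1$
is finite and is the same for even and odd $z$. It is also positive,
with $f_1\geq2\pi^2|E_{SK}|^3/81-|E_{SK}|/8>0.012$. The values of
$e_z/\sqrt z$ at consecutive connectivities differ by only
$O(z^{-3/2+\epsilon})$. Hence the functional form fitted by Boettcher
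to his data for even $z$ is asymptotically correct, but the two
straight lines that he observed for even and odd $z$ cannot keep
different slopes. The proof uses no ansatz for replica symmetry
breaking. It combines a spectral representation of the cavity free
energy, a low-temperature entropy bound, and the sharp Nash inequality.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
This paper concerns the way in which the ground state energy $e_z$ of
the $\pm J$ spin glass on a Bethe lattice, i.e.\ a random $z$-regular
graph, approaches its mean-field limit. The limit is
$e_z/\sqrt z\to E_{SK}\approx-0.7632$, the ground state energy of the
Sherrington-Kirkpatrick (SK) model. Boettcher \cite{B} computed $e_z$
numerically and found that $e_z/\sqrt z$, plotted against $1/z$, lies
on one straight line for even $z$ and on another for odd $z$. For the
even values he proposed
\begin{equation}
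e_z\approx E_{SK}\sqrt z-\frac{2E_{SK}+\sqrt2}{\sqrt z},
\label{fit}
\end{equation}
in which the coefficient of $1/\sqrt z$ is about $0.112$. He contrasted
this with a perturbative coefficient of the opposite sign, and
suggested that the even-odd oscillation might invalidate an expansion
in $1/z$.

That expansion was developed with replicas by De~Dominicis and
Goldschmidt \cite{DG} and by Parisi and Tria \cite{PT}, and it has been
taken up again recently \cite{DNR}. With zero, one or two steps of
replica symmetry breaking its first coefficient diverges as $T\to0$.
Parisi and Tria argued from numerical evidence that the divergence is
an artifact.

Rigorous work has established the leading order. Guerra and Toninelli
\cite{GT} proved convergence to the SK model for Poissonian
connectivities. Dembo, Montanari and Sen \cite{DMS} did so for extremal
cuts of Poissonian and regular graphs, with an error $o(\sqrt z)$. At
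fixed $z$ there are exact variational formulas, for regular graphs in
Ref.~\cite{CP} and, in the form predicted by M\'ezard and Parisi, for
Poissonian graphs in Refs.~\cite{OAI,Pan}. We know of no published
proof that the $1/z$ coefficient exists at $T=0$, or of its sign.

We prove that the coefficient exists, is finite and positive, and does
not depend on the parity of $z$. The sign is delicate at fixed
connectivity. The sparseness of the bonds raises the energy relative to
the SK model, the absence of fluctuations in the connectivity lowers
it, and both effects are of order $1/z$. We also show that the even-odd
oscillation of $e_z/\sqrt z$ is smaller than this order by almost a
factor $\sqrt z$.

The model and the theorem are stated in Sec.~\ref{model}.
Section~\ref{cavity} sets up the cavity method, and Sec.~\ref{thermal}
bounds the effect of a small temperature. The theorem is proved and
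compared with the data in Sec.~\ref{results}, and Sec.~\ref{concl}
concludes. Two arguments along established lines are left to the
Appendix.

\section{Spin Glasses on Bethe Lattices}
\label{model}
Give each of $n$ vertices $z$ half-edges, with $zn$ even, and match the
half-edges uniformly at random. Each bond carries an independent fair
sign $J_{ij}$, and
\begin{equation}
H(\sigma)=-\sum_{\rm bonds}J_{ij}\sigma_i\sigma_j,\qquad
e_z=\lim_{n\to\infty}\frac1n\,\E\min_\sigma H .
\end{equation}
By Azuma's inequality the same limit is obtained if loops or multiple
bonds are forbidden. For bonds of strength $w$ at temperature
$T=1/\beta$ we put
\begin{equation}
\Phi_n=T\,\E\ln\sum_\sigma e^{-\beta wH},\qquad
\phi(z,w,T)=\lim_{n\to\infty}\frac{\Phi_n}n .
\end{equation}
The existence of these limits is known \cite{Salez,CP} and also follows
from Appendix~A. We abbreviate
\[
P=-E_{SK},\quad g_z=-\frac{e_z}{\sqrt z},\quad
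\phi_z(T)=\phi(z,z^{-1/2},T),
\]
so that $g_z\leq\phi_z(T)\leq g_z+T\ln2$.

We will use the known fact that $g_z\to P$. For Poissonian
connectivities, convergence to the SK free energy at every $T>0$ is
proved in Ref.~\cite{GT}. That graph can be coupled to ours so that on
average they differ in $O(n\sqrt z)$ bonds. A bond of random sign
changes $\Phi_n$ by at most $\beta w^2/2=\beta/(2z)$, so the two models
have the same limit. Letting $T\to0$ gives the claim.

\begin{theorem}
\label{main}
Let $f(z)=\sqrt z\,(e_z-E_{SK}\sqrt z)=z(P-g_z)$.

(i) As $z\to\infty$ through all integers, $f(z)$ converges to a finite
limit $f_1$.

(ii) The limit satisfies
\begin{equation}
f_1\geq a_*:=\frac{2\pi^2}{81}P^3-\frac P8>0.012 .
\label{astar}
\end{equation}

(iii) For every $\epsilon>0$,
$|g_{z+1}-g_z|\leq C_\epsilon z^{-3/2+\epsilon}$.

(iv) For every odd $z\geq3$, $2e_z\leq e_{z-1}+e_{z+1}$.
\end{theorem}

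The last inequality in Eq.~(\ref{astar}) does not rely on a numerical
solution of the SK model. It follows from the bound $P>0.7627$, which
is derived in Appendix~B.

\section{Cavity Method for Bethe Lattices}
\label{cavity}
A \emph{reservoir} is a random probability measure $\mu$ on
$\{\pm1\}^{\mathbb N}$ whose law is invariant under finite permutations
of the coordinates. Brackets denote Gibbs averages. A \emph{probe} is
either a bond or a site, represented by the factors
\[
e^{\beta wJ\sigma_1\sigma_2},\qquad
\sum_{s=\pm1}\exp\Big(\beta s\sum_{i=1}^rw_iJ_i\sigma_i\Big).
\]
The signs are fresh, and the strengths are taken from the countable set
$\{j^{-1/2}:j\geq1\}$. To \emph{attach} a probe is to multiply $\mu$ by
its factor, normalize, and discard the coordinates used. The
\emph{gain} of the probe is $T\,\E\ln\av{\rm factor}$. Let $B(w)$ be
the gain of a bond, and $V(k,w)$ that of a site with $k$ bonds of
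strength $w$.

\begin{lemma}
\label{reservoir}
For $z\geq2$, $w=z^{-1/2}$ and $T>0$ there is a reservoir with the
following properties.

(R1) Attaching any probe leaves the law of $\mu$ unchanged.

(R2) The law is also unchanged if a site with $z-1$ bonds of strength
$w$ is attached and its spin $s$ is kept as a new coordinate.

(R3) For every connectivity $k$ and strength $w'$,
\begin{equation}
\phi(k,w',T)\leq V(k,w')-\frac k2B(w'),
\label{trial}
\end{equation}
with equality for $(k,w')=(z,w)$.
\end{lemma}

This is a version of the variational principles of
Refs.~\cite{ASS,FLT,CP}. Because we need invariance under probes that
do not occur in the model itself, a proof is given in Appendix~A. By
(R1), the gains of several probes on disjoint coordinates add.

Fix such a reservoir and a second strength $w'$. Let $\psi(i,j)$ be the
gain of a site with $i$ bonds of strength $w$ and $j$ bonds of strength
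$w'$.

\begin{lemma}
\label{spectral}
There are $q,q'\geq0$ and a positive measure $\nu$ on
$[-1,1]^2\setminus\{(1,1)\}$ such that
\begin{equation}
\psi(i,j)=T\ln2+iq+jq'+\int(1-\lambda^i\lambda'^j)\,d\nu .
\label{LK}
\end{equation}
For $r+r'\geq2$, with a constant that depends only on $r+r'$,
\begin{equation}
\int(1-\lambda)^r(1-\lambda')^{r'}d\nu\leq
C\,T(\beta w)^{2r}(\beta w')^{2r'} .
\label{moments}
\end{equation}
\end{lemma}

\emph{Proof.} Attach two sites of types $\tau,\tau'\in\mathbb N_0^2$,
with spins $s,s'$. Either of the constraints $s=s'$ and $s=-s'$ turns
them into one site of type $\tau+\tau'$, since the signs are symmetric.
The constraints have Gibbs probabilities $(1\pm\av{ss'})/2$. Averaging
the logarithms of these probabilities gives
\begin{equation}
\psi(\tau+\tau')=\psi(\tau)+\psi(\tau')-T\ln2
-T\sum_{j\geq1}\frac{\E\av{ss'}^{2j}}{2j}.
\label{merge}
\end{equation}

Take types $\tau_a$ and real numbers $c_a$, and attach $N$ sites of
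each type. By (R1), the additional sites do not alter
$\E\av{ss'}^{2j}$ for two given distinct sites. The matrix
$\av{ss'}^{2j}$ is an entrywise power of a Gram matrix, so it is
positive semidefinite. Evaluate its quadratic form with weight $c_a/N$
on each site of type $\tau_a$, and let $N\to\infty$ to remove the
diagonal. This shows that $\E\av{ss'}^{2j}$ is a positive semidefinite
kernel in $(\tau,\tau')$. By Eq.~(\ref{merge}),
\[
\sum_{a,b}c_ac_b\,\psi(\tau_a+\tau_b)\leq0
\quad\mbox{if}\quad\sum_ac_a=0 .
\]
Moreover $\psi\geq\psi(0,0)=T\ln2$. Every function on $\mathbb N_0^2$
with these two properties has the form (\ref{LK}), by the
L\'evy-Khinchin formula for semigroups \cite[Theorem 4.3.20]{BCR}.

Up to sign, the left side of Eq.~(\ref{moments}) is the finite
difference of $\psi$ of order $(r,r')$ at the origin. By
exchangeability, this is a product of $r+r'$ symmetric second
differences, with steps $w$ or $w'$, of
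\begin{equation}
\Psi(t)=T\ln\Big\langle2\cosh\beta\sum_it_i\sigma_i\Big\rangle .
\label{Psi}
\end{equation}
A derivative of $\Psi$ of order $m$ is $\beta^{m-1}$ times a joint
cumulant of the variables $s\sigma_i=\pm1$. It is therefore at most
$C_m\beta^{m-1}$ in modulus, which gives Eq.~(\ref{moments}). \qed

The marginal of $\nu$ on $\lambda<1$ is determined by the sequence
$\psi(i,0)$, so it does not depend on $w'$. Property (R2) gives
$B(w)=\psi(z,0)-\psi(z-1,0)$ and $B(w')=\psi(z-1,1)-\psi(z-1,0)$, that
is,
\begin{align}
B(w)&=q+\int\lambda^{z-1}(1-\lambda)\,d\nu,\nonumber\\
B(w')&=q'+\int\lambda^{z-1}(1-\lambda')\,d\nu .
\label{BB}
\end{align}

Negative values of $\lambda$ are what distinguishes even from odd
connectivities in Eq.~(\ref{LK}). For odd $z$,
\[
\psi(z+1,0)+\psi(z-1,0)-2\psi(z,0)
=-\!\int\!\lambda^{z-1}(1-\lambda)^2d\nu
\]
is nonpositive. Then (R3) gives
$\phi(z+1,w,T)+\phi(z-1,w,T)\leq2\phi(z,w,T)$. The limit $T\to0$ proves
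Theorem~\ref{main}(iv).

\section{Thermal Corrections}
\label{thermal}
By Eq.~(\ref{moments}), a temperature $T\gg z^{-1/2}$ suppresses the
negative values of $\lambda$. The next lemma bounds the cost of
introducing such a temperature. From here on $L=\ln(1/T)$.

\begin{lemma}
\label{entropy}
There is an absolute constant $C$ such that, for
$z^{-1/2}\leq T\leq1/2$,
\begin{equation}
0\leq\phi_z(T)-g_z\leq CT^3L^3 .
\end{equation}
\end{lemma}

\emph{Proof.} We reveal a random fraction of the spins, a device
familiar from coding theory and from pinning arguments \cite{Mon}. It
is enough to treat the random graph in which $N\asymp\sqrt n$
half-edges are left unmatched, or \emph{open}. Since
$T\ln Z\leq\max(-wH)+TS$, where $S$ is the entropy of the Gibbs
measure, it suffices to show that $\E S/n\leq CT^2L^3$ for large $n$.

Let $U$ contain each vertex independently with probability $p$. With
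$S(\cdot|\cdot)$ the conditional entropy, put
\[
h(p)=\frac1n\sum_v\E\,S(\sigma_v|\sigma_{U\setminus v}).
\]
Differentiating $\E S(\sigma_U)$ once and twice in $p$ gives
$\E S/n=\int_0^1h\,dp$ and
\begin{equation}
-h'(p)=\frac1n\sum_{u\neq v}
\E\,I(\sigma_u;\sigma_v|\sigma_{U\setminus\{u,v\}}),
\label{hprime}
\end{equation}
where $I$ is the mutual information. The \emph{minority probability} of
a spin is the probability of its less likely value. Let $y(p)$ be the
mean minority probability of $\sigma_v$ given $\sigma_{U\setminus v}$,
for a uniform vertex $v$. Concavity of the binary entropy gives
$h\leq y\ln(e/y)$.

Put $\theta=\beta w\leq1$. Consider a law $\pi$ of two spins, with
minority probabilities $y_u,y_v$, such that
\begin{equation}
\Big|\ln\frac{\pi_{++}\pi_{--}}{\pi_{+-}\pi_{-+}}\Big|\geq4\theta .
\label{cross}
\end{equation}
In at least one of the four cells, the logarithm of the ratio of $\pi$
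to the product of its marginals has modulus at least $\theta$. Relative
entropy dominates the squared Hellinger distance, so
\begin{equation}
I\geq(1-e^{-\theta/2})^2y_uy_v .
\label{hell}
\end{equation}

Now delete a uniformly chosen bond. Given the remaining graph $G'$,
this bond joins a uniform pair of open half-edges, at vertices $u,v$,
and has an independent sign $J$. Restoring it changes all Gibbs
probabilities by factors in $[e^{-2},e^2]$. For any values of
$\sigma_{U\setminus\{u,v\}}$, it adds $4J\theta$ to the logarithm in
Eq.~(\ref{cross}). That condition therefore holds for at least one of
the two signs.

Let $\tilde y_u$ be the minority probability of $\sigma_u$ given
$\sigma_U$ in $G'$, which vanishes if $u\in U$. Keeping only the event
$u,v\notin U$, Eq.~(\ref{hell}) shows that the mean conditional
information across the bond is at least
\[
C^{-1}\theta^2\,\E[\tilde y_u\tilde y_v]-o(1)\geq
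C^{-1}\theta^2(\E\tilde y_u)^2-o(1).
\]
Here $o(1)$ refers to $n\to\infty$, uniformly in $p$. The inequality is
Jensen's, because $u$ and $v$ are independent given $G'$ up to an error
$O(z/N)$.

The mean minority probability of a spin, given the spins in a set $A$,
equals $\sum_\tau\min_s\Pr(\sigma_A=\tau,\sigma_u=s)$. It thus changes
by a factor of at most $e^2$ when the bond is restored. In the restored
graph $u$ is a uniform vertex up to $o(1)$, and so
$\E\tilde y_u\geq(1-p)e^{-2}y(p)-o(1)$.

There are $zn-o(n)$ ordered adjacent pairs in Eq.~(\ref{hprime}), since
the mean number of loops and multiple bonds is bounded. As
$z\theta^2=\beta^2$, we obtain
\[
-h'(p)\geq C^{-1}\beta^2y(p)^2-o(1)\qquad(p\leq1/2).
\]
As long as $h\geq T^2$ we have $y\geq h/(CL)$, and hence
$(1/h)'\geq\beta^2/(CL^2)$ for large $n$. Since $h$ is nonincreasing,
it follows that $h(p)\leq\min(1,CT^2L^2/p)$ for all $p$. Integration
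over $p$ completes the proof. \qed

\section{Results for Bethe Lattices}
\label{results}
We now use the reservoir of connectivity $z$ as a trial state for
another connectivity $z'$. Put
\[
x=w^2=\frac1z,\qquad x'=w'^2=\frac1{z'},\qquad\bar x=\max(x,x').
\]
Fix $\epsilon>0$, and assume that $T$ is small and
\begin{equation}
z,z'\geq T^{-2-\epsilon}.
\label{range}
\end{equation}
Constants $C$ depend only on $\epsilon$, and $o(1)$ now refers to
$T\to0$, uniformly in this range. Both $(\beta w)^2$ and $(\beta w')^2$
are at most $T^\epsilon$, while $zw^2=z'w'^2=1$. Taking high moments in
Eq.~(\ref{moments}) therefore gives
\begin{equation}
\nu(\lambda'<0)+\int_{\lambda<0}[z+z'(1-\lambda')]\,d\nu\leq CT^3 .
\label{neg}
\end{equation}

\subsection{The Site Term}
Write $b(x)=zB(w)$ and $b(x')=z'B(w')$. For $\lambda>0$ define $u\geq0$
by $\lambda^{z-1}=e^{-u}$, and let
\[
\kappa=\int_{\lambda>0}u^2e^{-u}\,d\nu .
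\]

\begin{lemma}
\label{site}
We have $b(x)=P+o(1)$ and $0\leq\kappa\leq P/4+o(1)$. Furthermore,
\begin{align}
\phi_{z'}(T)-\phi_z(T)\leq{}&\frac{b(x')-b(x)}2
+\frac\kappa2(x'-x)\nonumber\\
&+C\bar x|x'-x|+CT^3 .
\label{siteeq}
\end{align}
\end{lemma}

\emph{Proof.} First change the connectivity at fixed strength $w$, to
an integer $k=z+s(z-1)$ with $|s|\leq1/2$. By (R3) and
Eqs.~(\ref{LK}) and (\ref{BB}),
\begin{equation}
\sqrt{\frac kz}\,g_k\leq\phi_z(T)+\frac{k-z}2B(w)-\int D_k\,d\nu,
\label{samew}
\end{equation}
where $D_k=\lambda^k-\lambda^z+(k-z)\lambda^{z-1}(1-\lambda)$. For
$\lambda\geq0$ the sequence $\lambda^j$ is convex in $j$, so
$D_k\geq0$. The region $\lambda<0$ contributes $o(1)$ by
Eq.~(\ref{neg}). Both $g_k$ and $\phi_z(T)$ tend to $P$, so
\[
P\sqrt{1+s}\leq P+\frac s2\,b(x)+o(1)
\]
for each fixed $s$. Small $s$ of either sign gives $b(x)\to P$.

All terms of Eq.~(\ref{LK}) are nonnegative. Also
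$\psi(z-1,0)=\phi_z(T)+(z/2-1)B(w)$ is bounded. Hence
\begin{equation}
\int_{\lambda>0}(u^2+u^3)e^{-u}d\nu\leq
C\int_{\lambda>0}(1-e^{-u})\,d\nu\leq C .
\label{umom}
\end{equation}
For $s>0$ and $\lambda>0$, the bound $(z-1)(1-\lambda)\geq\lambda u$
gives
\[
D_k\geq\lambda e^{-u}(e^{-su}-1+su).
\]
With $\lambda\geq1-u/(z-1)$ and Eq.~(\ref{umom}), this yields
$\int D_k\,d\nu\geq s^2\kappa/2-Cs^3-o(1)$. Equation~(\ref{samew}) now
implies
\[
\frac{s^2}2\kappa\leq P\Big(1+\frac s2-\sqrt{1+s}\Big)+Cs^3+o(1).
\]
The first term on the right is at most $Ps^2/8$. Letting $s\to0$ after
$T\to0$ gives $\kappa\leq P/4+o(1)$.

Next take $(k,w')=(z',z'^{-1/2})$ in (R3). With Eqs.~(\ref{LK}) and
(\ref{BB}) we find
\[
\phi_{z'}(T)-\phi_z(T)\leq\frac{b(x')-b(x)}2+\int Q\,d\nu,
\]
where
\[
Q(\lambda,\lambda')=\lambda^z-\lambda'^{z'}
-\lambda^{z-1}[z'(1-\lambda')-z(1-\lambda)].
\]
For $\lambda<0$ the integral is $O(T^3)$ by Eq.~(\ref{neg}). For
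$\lambda\geq0>\lambda'$ we have $Q\leq Q(\lambda,0)+1$, so replacing
$\lambda'$ by $0$ costs another $O(T^3)$. For $\lambda=0$ and
$\lambda'\geq0$ we have $Q\leq0$.

For $\lambda>0$, the function $Q$ is concave in $\lambda'\geq0$. It is
maximal where $\lambda'^{z'-1}=e^{-u}$, and the maximum is
\begin{align*}
&e^{-u}\int_0^u\big[e^{-t/(z-1)}-e^{-t/(z'-1)}\big]\,dt\\
&\qquad=(x'-x)\,e^{-u}\Big[\frac{u^2}2+O\big(\bar x(u^2+u^3)\big)\Big].
\end{align*}
Integrating with Eq.~(\ref{umom}) proves Eq.~(\ref{siteeq}). \qed

\subsection{The Bond Term}
Define the effective coupling $\Delta$ of two reservoir spins by
$\av{\sigma_1\sigma_2}=\tanh\beta\Delta$, and let
$\rho(\omega)=\E e^{i\omega\Delta}$. Then
\begin{align*}
B(w')&=T\,\E\ln\frac{\cosh\beta(\Delta+Jw')}{\cosh\beta\Delta}\\
&=\E\int(w'-|t|)_+\,\frac{\beta\,dt}{2\cosh^2\beta(\Delta+t)} .
\end{align*}
The density $\beta/(2\cosh^2\beta t)$ has Fourier transform
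$\chi(\omega)=(\pi\omega T/2)/\sinh(\pi\omega T/2)$. Therefore
\begin{equation}
b(x')=\int\frac{d\omega}{2\pi}\,\rho(\omega)\chi(\omega)K(\omega^2x'),
\label{fourier}
\end{equation}
with $K(t)=2(1-\cos\sqrt t)/t$, and likewise for $b(x)$. On $t\geq0$ we
have $0\leq K\leq1$ and $|K'(t)+1/12|\leq Ct$. Put
\[
\alpha=\int\frac{d\omega}{2\pi}\,\omega^2\rho(\omega)\chi(\omega),
\qquad\eta=\frac{\bar xL^2}{T^2}.
\]

\begin{lemma}
\label{bond}
We have
\begin{equation}
\alpha\geq\frac{16\pi^2}{27}P^3-\frac{Cx}{T^3}-o(1),
\label{alphalow}
\end{equation}
and
\begin{align}
\Big|b(x')&-b(x)+\frac\alpha{12}(x'-x)\Big|\nonumber\\
&\leq C\eta\Big(1+|\alpha|+\frac x{T^3}\Big)|x'-x| .
\label{bondeq}
\end{align}
\end{lemma}

\emph{Proof.} The main point is that $\rho$ is nonnegative up to a
small error. Let $D=z-1$. Applying (R2) twice, we may regard
$\sigma_1,\sigma_2$ as the spins of two sites with $D$ bonds each. For
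$J\in\{\pm1\}^{2D}$ let $Y(J)=\Psi(wJ)$, with $\Psi$ from
Eq.~(\ref{Psi}). Comparing the weights of parallel and antiparallel
spins gives, in distribution,
\[
\Delta=\tfrac12[Y(J)-Y(\xi J)].
\]
Here $\xi J$ is the coordinatewise product, and $\xi$ has $D$ entries
$+1$ and $D$ entries $-1$. By exchangeability we may take $\xi$ uniform
among such vectors and independent of $\mu$.

Expand $e^{i\omega Y(J)/2}=\sum_AG_A\prod_{i\in A}J_i$ over subsets $A$
of $\{1,\dots,2D\}$. Then $\sum_A|G_A|^2=1$ and
\[
\rho(\omega)=\sum_A\E|G_A|^2\;\E\prod_{i\in A}\xi_i .
\]
We have $\prod_i(1+t\xi_i)=(1-t^2)^D$. Hence the last average vanishes
for odd $|A|$, and equals $(-1)^j\binom Dj/\binom{2D}{2j}$ for
$|A|=2j$. For $0<j<D$ its modulus is at most $1/D$, because
$\binom{2D}{2j}\geq\binom Dj^2$.

The coefficient with $|A|=2D$ is bounded by the largest mixed
difference of $e^{i\omega Y/2}$ in any $r\leq2D$ coordinates. By the
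bounds on the derivatives of $\Psi$, it is at most
$C_r[\beta w(1+T|\omega|)]^r$. Equation~(\ref{range}) gives
$(\beta w)^2\leq x^{\epsilon/(2+\epsilon)}$. Taking $r$ large and
writing $W(\omega)=\E|G_\emptyset|^2\in[0,1]$, we get
\[
|\rho-W|\leq Cx(1+T|\omega|)^C .
\]
Consequently
\begin{equation}
\int\omega^{2j}|\rho-W|\chi\,d\omega\leq\frac{Cx}{T^{2j+1}}
\qquad(j=0,1,2).
\label{rhoW}
\end{equation}

Let $\alpha_0\geq0$ be defined like $\alpha$, with $W$ in place of
$\rho$, so that $|\alpha-\alpha_0|\leq Cx/T^3$. Splitting the integral
at $|\omega|=4L/T$ gives
\[
\int\omega^4W\chi\,d\omega\leq CL^2T^{-2}\alpha_0+C .
\]
Taylor expansion of $K$ in Eq.~(\ref{fourier}) bounds the left side of
Eq.~(\ref{bondeq}) by $C\bar x|x'-x|\int\omega^4|\rho|\chi\,d\omega$.
The last two estimates and Eq.~(\ref{rhoW}) then prove
Eq.~(\ref{bondeq}).

For the lower bound, let $\Gamma$ be an independent standard Gumbel
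variable, for which $|\E e^{i\omega T\Gamma/2}|^2=\chi(\omega)$. Let
$\varphi$ be the probability density of $[Y(J)+T\Gamma]/2$ given $\mu$.
By Plancherel's theorem $\alpha_0=\E\|\varphi'\|_2^2$, and
\[
\E\|\varphi\|_2^2=\int\frac{d\omega}{2\pi}W\chi
\geq b(x)-\frac{Cx}T=P-o(1).
\]
Here we used $K\leq1$, Eq.~(\ref{rhoW}) and Lemma~\ref{site}. The sharp
Nash inequality on the line \cite{CL} states that
\[
\|\varphi\|_2^6\leq\frac{27}{16\pi^2}\,
\|\varphi'\|_2^2\,\|\varphi\|_1^4 .
\]
Since $\|\varphi\|_1=1$, Jensen's inequality gives
$\alpha_0\geq(16\pi^2/27)(\E\|\varphi\|_2^2)^3$. This proves
Eq.~(\ref{alphalow}). \qed

\subsection{Ground State Energies}
Put $a=\alpha/24-\kappa/2$. This number depends on $z$ and $T$ but not
on $z'$. Lemmas~\ref{entropy}--\ref{bond} show that, in the range
(\ref{range}),
\begin{align}
g_{z'}\leq{}&g_z-a(x'-x)+CT^3L^3\nonumber\\
&+C\eta\Big(1+|a|+\frac x{T^3}\Big)|x'-x|,
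\label{tangent}\\
a\geq{}&a_*-\frac{Cx}{T^3}-o(1).
\label{alow}
\end{align}
Thus $g$ is nearly concave as a function of $1/z$. Parts (i)--(iii) of
Theorem~\ref{main} follow from three choices of the temperature.

\emph{The sign.} Take $z'$ large, $T=z'^{-3/8}$, $\epsilon=1/2$ and
$z\geq z'^2$. Then $\eta$ and $x/T^3$ are $o(1)$, and $T^3L^3=o(x')$.
Since $a_*>0$ by Appendix~B, Eqs.~(\ref{tangent}) and (\ref{alow}) give
\[
g_{z'}\leq g_z-[a_*-o(1)](x'-x)+o(x').
\]
Letting $z\to\infty$ first, we obtain $\liminf_{z'}f(z')\geq a_*$.

\emph{The limit.} Take $z$ large, $T=z^{-3/8}$, $\epsilon=1/2$ and
$z'\geq z/4$. Now $\eta\leq Cz^{-1/4}L^2$, $x/T^3=z^{1/8}$ and
$T^3=xz^{-1/8}$. With $\delta=z^{-1/9}$, Eq.~(\ref{tangent}) implies
\begin{equation}
f(z')x'\geq f(z)x+a(x'-x)-\delta(1+|a|)x .
\label{three}
\end{equation}
As $z'\to\infty$ the left side, which is $P-g_{z'}$, tends to zero.
Hence $f(z)\leq a+\delta(1+|a|)$. We already know that $f(z)>a_*/2$ for
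large $z$, so $a>0$ and
\[
1+f(z)\leq(1+\delta)(1+a).
\]
For $z/4\leq z'\leq z/2$ we have $x\leq x'-x$, and Eq.~(\ref{three})
yields
\begin{align*}
[1+f(z')]x'&\geq[1+f(z)]x+(1-\delta)(1+a)(x'-x)\\
&\geq\frac{1-\delta}{1+\delta}\,[1+f(z)]\,x' .
\end{align*}
Any $z\geq2z'$ can be reached from $z'$ by steps whose ratios lie in
$[2,4]$. The values of $\delta$ along such a chain sum to
$O(z'^{-1/9})$. Therefore, for large $z'$,
\begin{equation}
1+f(z)\leq(1+Cz'^{-1/9})[1+f(z')]\qquad(z\geq2z').
\end{equation}
This shows that $f$ is bounded and that $\limsup f\leq\liminf f$.
Parts (i) and (ii) are proved.

\emph{Even and odd connectivities.} Let $0<\epsilon<1/6$ and
$T=z^{-1/2+\epsilon}$. For large $z$, Eq.~(\ref{range}) holds whenever
$z'\geq z/4$. We have $\eta=o(1)$, $x/T^3\leq\sqrt z$ and
$T^3L^3=o(x)$.

Equation~(\ref{alow}) gives $a\geq-C\sqrt z$. Equation~(\ref{tangent})
with $z'=\lfloor z/2\rfloor$, together with the boundedness of $f$,
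gives $a\leq C\sqrt z$. For $z'=z\pm1$ we have $|x'-x|\leq2z^{-2}$, so
Eq.~(\ref{tangent}) becomes
\[
g_{z\pm1}\leq g_z+Cz^{-3/2}+Cz^{-3/2+3\epsilon}\ln^3z .
\]
This holds for every large $z$ and for both signs. As $\epsilon$ is
arbitrarily small, part (iii) follows. \qed

\subsection{Discussion}
The energies tabulated in Ref.~\cite{B} for $z\leq20$ correspond to
$f(z)\approx0.11$ at even $z$ and $f(z)\approx0.08$ at odd $z$.
Theorem~\ref{main} shows that these two values are preasymptotic.
Indeed, parts (i) and (iii) give
\[
f(z+1)-f(z)=O(z^{-1/2+\epsilon}).
\]
The direction of the observed splitting agrees with part (iv), which
places each odd energy on or below the chord between its even
neighbors.

Reference~\cite{B} quotes a perturbative coefficient $-0.317$ from
Ref.~\cite{PT}. Part (ii) excludes this number as a value of $f_1$.
However, Ref.~\cite{PT} uses connectivity $z+1$ with couplings of
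strength $z^{-1/2}$, and in that convention the coefficient of $1/z$ is
$f_1+E_{SK}/2$. Read in this way, the quoted number corresponds to
$f_1\approx0.065$, which is compatible with our bound. The conflict of
signs then disappears. Part (i) confirms the conclusion of
Ref.~\cite{PT} that the $1/z$ correction remains finite at $T=0$.

The proof also identifies the two competing effects. By
Eq.~(\ref{three}) and part (i), $f_1$ is the limit of
$\alpha/24-\kappa/2$ along $T=z^{-3/8}$. The first term measures the
curvature at zero of the distribution of effective couplings. The
second measures the concavity of the site gain in the connectivity. Our
bounds on the two terms are about $0.108$ and $0.095$. A Nash constant
larger by $14\%$ would not have fixed the sign.

\section{Conclusion}
\label{concl}
We have proved that $e_z=E_{SK}\sqrt z+[f_1+o(1)]/\sqrt z$ for the
$\pm J$ spin glass on Bethe lattices. The constant $f_1$ is finite and
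positive, and it is common to even and odd connectivities. The
oscillation between the two parities contributes at most
$O(z^{-1+\epsilon})$ to $e_z$, so it does not obstruct the expansion at
this order.

We have not computed $f_1$, so we do not decide whether it equals the
coefficient in Eq.~(\ref{fit}). Nor have we proved a lower bound on the
oscillation. We expect its true order in $e_z$ to be $1/z$, the order
of the ground state entropy reported for even $z$ in Ref.~\cite{B}.

\section*{Appendix}
\subsection{Proof of Lemma~\ref{reservoir}}
Here constants may depend on $z$, on $T$ and on the probes.

\emph{Construction.} Fix a finite list of kinds of probes. Form
$\mathcal G(n,m,\mathbf l)$ from $n$ vertices with $z$ half-edges each.
Place $m$ bonds of strength $w$, and $l_p$ probes of each kind $p$, on
distinct, uniformly chosen half-edges. A probe acts on the spins that
own its half-edges. Let $F(n,m,\mathbf l)=T\,\E\ln Z$. List the
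remaining open half-edges in random order, and let $\mu$ be the Gibbs
law of the spins that own them, padded arbitrarily to an infinite
sequence.

Let $n_1\to\infty$ along a sequence that attains $\liminf\Phi_n/n$, and
put $R=\lfloor n_1^{1/6}\rfloor$. Draw $(n,m,\mathbf l)$ uniformly from
the integer points with
\[
R^5\leq n\leq n_1,\quad R^2\leq zn-2m\leq2R^2,\quad0\leq l_p\leq R .
\]
Any fixed shift of $(n,m,\mathbf l)$ changes this distribution by
$o(1)$ in total variation. By compactness the law of $\mu$ converges
along a subsequence, and the limit is exchangeable. Gains and
attachments are continuous in the weak topology.

Attaching a probe of kind $p$ is the shift $l_p\to l_p+1$. This proves
(R1) for the probes in the list.

With probability $1-o(1)$, the owner of the first open half-edge has
its other $z-1$ half-edges matched to other vertices. Given this event,
deleting the owner leaves $\mathcal G(n-1,m-z+1,\mathbf l)$, to which
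it was attached at $z-1$ uniformly chosen open half-edges. Invariance
under this shift proves (R2).

We now suppress $\mathbf l$. Adding a bond is the shift $m\to m+1$, so
$B(w)=\lim\E[F(n,m+1)-F(n,m)]$. Similarly,
\[
V(z,w)=\lim\E[F(n+1,m+z)-F(n,m)].
\]
To see this, condition $\mathcal G(n+1,m+z)$ on the event that all
half-edges of its last vertex are matched to other vertices. The result
is exactly $\mathcal G(n,m)$ with a site attached. The event fails with
probability $O(R^2/n)$. By Azuma's inequality,
$|T\ln Z-F|\leq\sqrt n\ln n$ except with probability $n^{-2}$. The
conditioning thus changes the mean by $O(R^2n^{-1/2}\ln n)=o(1)$.

These increments are bounded, so shift invariance gives
\[
2V(z,w)-zB(w)=\lim\E[F(n+2,m+z)-F(n,m)].
\]
The right side telescopes along lines of fixed $zn-2m$ and $\mathbf l$.
At the upper end of each line $F=\Phi_{n_1}+O(R^2)$, and at the lower
end $F=O(R^5)=o(n_1)$. Hence
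\begin{equation}
V(z,w)-\frac z2B(w)=\liminf_n\frac{\Phi_n}n .
\label{ass}
\end{equation}
All the properties obtained are closed conditions on the law of $\mu$.
A second use of compactness gives one reservoir that satisfies them for
every probe.

\emph{Interpolation.} Take $n$ vertices with $k$ half-edges each, next
to this reservoir. Using strength $w'$ throughout, place $m$ random
bonds among the half-edges. Join $s$ further random half-edges to fresh
coordinates of the reservoir, and add $r$ bonds between fresh
coordinates. Let $\hat F(m,s,r)$ be $T\,\E\ln$ of the resulting
partition function. By (R1),
\begin{align*}
\hat F(0,kn,0)&=nV(k,w'),\\
\hat F(kn/2,0,kn/2)&=\Phi_n(k,w',T)+\frac{kn}2B(w').
\end{align*}
A new bond between any two spins $\sigma,\sigma'$ has mean gain
\[
T\ln\cosh\beta w'-T\sum_{j\geq1}
\frac{\tanh^{2j}(\beta w')}{2j}\,\E\av{\sigma\sigma'}^{2j}.
\]
Suppose that $N$ half-edges are open. Evaluate the positive
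semidefinite matrices $\av{\sigma\sigma'}^{2j}$ with weights $1/N$ on
these half-edges and $-1/N$ on $N$ fresh coordinates. In terms of
forward differences, this gives
\[
\nabla_m\hat F+\nabla_r\hat F-2\nabla_s\hat F\leq C/N .
\]

Let $\bar F$ be the average of $\hat F$ over shifts in
$\{0,\dots,M-1\}^3$, with $M=\lfloor\sqrt n\rfloor$. The first
differences of $\hat F$ are bounded, so the second differences of
$\bar F$ are $O(1/M)$. Along the path $(j,\,kn-10M-2j,\,j)$ we have
$N\geq M$, and each step increases $\bar F$ by at most $C/M$. At the
two ends, $\bar F$ is within $O(M)$ of the two values of $\hat F$
displayed above. Therefore
\[
\Phi_n(k,w',T)+\frac{kn}2B(w')\leq nV(k,w')+O(\sqrt n).
\]
Together with Eq.~(\ref{ass}), this shows that $\Phi_n/n$ converges for
$w=z^{-1/2}$, and hence for every strength by rescaling $T$. It also
proves (R3). \qed

\subsection{A Lower Bound on $P$}
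The zero-temperature Parisi formula, in the control form of Auffinger
and Chen \cite{AC}, reads
\[
P=\inf_\gamma\sup_m\bigg\{\E\Big|X_1+\!\int_0^1\!\gamma m\,dt\Big|
-\frac12\!\int_0^1\!\gamma\,(\E m_t^2+t)\,dt\bigg\}.
\]
Here $X$ is a Brownian motion, $\gamma\geq0$ is nondecreasing and
integrable on $[0,1)$, and $m$ is progressively measurable with
$|m|\leq1$. Suppose that $m$ is a martingale with $\E m_t^2=t$. Using
$|y|\geq m_1y$ in the first term, all terms containing $\gamma$ cancel.
Hence $P\geq\E[m_1X_1]$. This duality is known from Ref.~\cite{AMS}.

Take a Brownian motion $\tilde X$ and put
$t(\tau)=(2/\pi)\arcsin\tau$. Define
\[
m_{t(\tau)}=\E[{\rm sgn}\,\tilde X_1|\tilde X_\tau],\qquad
X_{t(\tau)}=\int_0^\tau\!\sqrt{t'(s)}\,d\tilde X_s .
\]
Then $X$ is a Brownian motion that generates the time-changed
filtration, and $m$ is a martingale. The arcsine formula for Gaussian
signs gives $\E m_t^2=t$. Consequently
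\[
P\geq\frac2\pi\int_0^1\frac{ds}{(1-s^2)^{1/4}}
=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}>0.7627 .
\]
The expression $a_*$ is increasing in $P$ for $P\geq1/2$, and it
exceeds $0.012$ at $P=0.7627$.

\end{document}
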